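\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{maintheorem}{Main Theorem}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\Hd{\mathcal{H}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\mc{\operatorname{H}}
\newcommand\dv{\operatorname{div}}
\newcommand\spt{\operatorname{spt}}
\newcommand\dist{\operatorname{dist}}
\newcommand\interior{\operatorname{int}}

\title[Generalized Apparent Horizons in Rough Initial Data]{Existence and Optimal Regularity of Generalized Apparent Horizons in Rough Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of Sobolev initial data in which the conjecture of Bray and Ilmanen on the outermost generalized apparent horizon is true. The result holds in every dimension $n$, with a singular set of dimension at most $n-8$. For classical data we show that the regular part of the horizon is $\C^{2,1}$, and in general not $\C^3$.
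\end{abstract}

\maketitle

H. Bray and T. Ilmanen conjectured \cite{BK} that there is an outermost generalized trapped surface as soon as there is any, and that it is an outer area minimizing generalized apparent horizon. M. Eichmair \cite{E2} proved this for initial data $(M^n,g,p)$ with $g\in\C^3$, $p\in\C^{1,\gamma}$, and $n\le7$. We decide the conjecture on the whole scale of Sobolev (Bessel potential) spaces $H^{s,r}$:

\begin{maintheorem}
Let $n\ge2$, $1<r<\infty$, and $s_0=\max\{\frac nr,1+\frac1r\}$.
\begin{enumerate}
\item[(i)] Let $(M^n,g,p)$ be asymptotically flat, with $(g,p)\in H^{s,r}_{loc}\times H^{s-1,r}_{loc}$ and $s>s_0$. If it contains a generalized trapped surface, then it contains a unique outermost one. This surface is a generalized apparent horizon and it is strictly outer area minimizing.
\item[(ii)] There is a compactly supported $p\in H^{s_0-1,r}$ such that $(\R^n,\delta,p)$ contains smooth generalized trapped surfaces, but no outermost generalized trapped surface.
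\end{enumerate}
\end{maintheorem}

\noindent For $n\le7$ the surfaces are closed embedded $\C^{1,\alpha}$-hypersurfaces. For $n\ge8$ they may have a closed singular set of dimension at most $n-8$.

\section{Introduction, Overview, Notation}

The definition of a trapped surface evaluates $p$ and the first derivatives of $g$ along a hypersurface, and we impose our hypotheses directly on these traces. Throughout, $d=n-1\ge1$, $d<m<\infty$, and $\alpha=1-d/m$. For a Borel function $f$ on a compact set $K\subset\R^n$ let
\[
\|f\|_{T(K)}=\sup_\mu\|f\|_{L^m(\mu)},
\]
where $\mu$ ranges over the Radon measures on $K$ with $\mu(B_\rho(x))\le\rho^d$ for all balls. We write $f\in T^m$ if $f$ is locally a limit of continuous functions in this norm.

\begin{definition}\label{def:data}
A rough initial data set consists of a connected smooth manifold $M^n$, a continuous Riemannian metric $g$, and a symmetric $(0,2)$-tensor $p$, such that $p$ and the distributional derivatives $\partial g$ belong to $T^m$ in every chart. We assume one of the following outer conditions.
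\begin{enumerate}
\item[(B)] $M$ has a non-empty compact $\C^2$-boundary, near which $g\in\C^1$ and $p\in\C^0$, and $\mc_{\partial M}>|\tr_{\partial M}(p)|$ for the outward normal. We put $N=\emptyset$.
\item[(AF)] $M$ has no boundary and is asymptotically flat: it has a chosen end $N\cong\{|x|>1\}$ on which $g_R(x)=g(Rx)$ and $p_R(x)=Rp(Rx)$ satisfy
\[
\sup_K|g_R-\delta|+\|\partial g_R\|_{T(K)}+\|p_R\|_{T(K)}\to0\quad\text{as }R\to\infty,
\]
where $K=\{1\le|x|\le2\}$.
\end{enumerate}
\end{definition}

\noindent The regularity condition holds if $(g,p)\in\C^1\times\C^0$. By Lemma \ref{lem:trace} it also holds, for some $m$, if $(g,p)\in H^{s,r}_{loc}\times H^{s-1,r}_{loc}$ with $s>s_0$. Condition (AF) follows from the pointwise decay assumed in \cite{E2}, and also from $(g_R-\delta,p_R)\to0$ in $H^{s,r}_{loc}\times H^{s-1,r}_{loc}$ on $\R^n\setminus\{0\}$.

We call $E\subset M$ \emph{admissible} if $M\setminus(E\cup N)$ is relatively compact and $E$ is disjoint from a neighborhood of $\partial M$, respectively of infinity in $N$. A boundary point of an open set $U$ is \emph{regular} if $U=\{x_n<u(x')\}$ with $u\in W^{2,m}\subset\C^{1,\alpha}$ in some chart about it, and \emph{singular} otherwise. A set is \emph{small} if its Hausdorff dimension is at most $n-8$. For $n\le7$ this means that it is empty.

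\begin{definition}[cf.\ \cite{BK}]\label{def:trapped}
Let $U\ne\emptyset$ be open and admissible, and suppose that the singular set of $\Sigma=\partial U$ is small. We call $U$ a generalized trapped domain, and $\Sigma$ a generalized trapped surface, if
\[
\mc_\Sigma\le|\tr_\Sigma(p)|
\]
almost everywhere on $\Sigma$. If equality holds almost everywhere, $\Sigma$ is a generalized apparent horizon. Here $\mc_\Sigma$ is the tangential divergence of the unit normal $\nu$ that points out of $U$.
\end{definition}

The first half of the Main Theorem is a special case of the following result, in which $P$ denotes perimeter with respect to $g$.

\begin{theorem}\label{thm:outermost}
Let $(M^n,g,p)$, $n\ge2$, be a rough initial data set that contains a generalized trapped domain. Then the union $U$ of all generalized trapped domains is a generalized trapped domain, and $\partial U$ is a generalized apparent horizon. Moreover, $P(U)<P(E)$ for every admissible $E\supset U$ such that $E\setminus U$ has positive measure.
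\end{theorem}

\noindent To recover \cite[Theorem 1.2]{E2}, take for $M$ the union of the region $\bar\Omega$ considered there and a thin open neighborhood of its inner boundary. The horizon in \cite{E2} is of class $\C^{2,\alpha}$. We determine its optimal regularity:

\begin{theorem}\label{thm:C21}
If $g\in\C^{2,\gamma}$ and $p\in\C^{1,\gamma}$ for some $\gamma\in(0,1)$, then the regular part of every generalized apparent horizon is locally $\C^{2,1}$. For every $n\ge2$ there are smooth asymptotically flat data for which the regular part of the outermost generalized apparent horizon is not $\C^3$.
\end{theorem}

The proof of Theorem \ref{thm:outermost} also covers marginally outer trapped surfaces, and we treat both cases together.

\begin{theorem}\label{thm:MOTS}
Replace $|\tr(p)|$ by $-\tr(p)$ in condition {\rm(B)} and in Definition \ref{def:trapped}. If there is a trapped domain in this sense, then the union of all of them is again one, and its boundary $\Sigma$ satisfies $\mc_\Sigma+\tr_\Sigma(p)=0$.
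\end{theorem}

For smooth data and $n\le7$, Theorem \ref{thm:MOTS} is due to L. Andersson and J. Metzger \cite{AM} when $n=3$ and to Eichmair \cite{E2} in general; see also \cite{AEM}. Marginally outer trapped surfaces with small singular set were constructed between barriers in all dimensions in \cite{E1}. For smooth metrics and $p\equiv0$ the outermost horizon is treated in \cite[\S4]{HI}, and in all dimensions by E. Larsson \cite{La}. Strict outer minimization for classical three-dimensional data is recorded in \cite[Lemma 5.7]{Do}. We know of no earlier existence result for outermost horizons in rough data.

When $n=3$ and $r=2$ the range in the Main Theorem is $s>3/2$. This is the range of D. Maxwell's rough solutions of the constraint equations \cite{Ma}, and it includes the regularity $H^2\times H^1$ of the bounded $L^2$ curvature theorem \cite{KRS}. The exponent $n/r$ is the one given by scaling, and $s>1+1/r$ is the condition for $p$ to have traces on hypersurfaces. J. Luk and G. Moschidis \cite{LM} have studied the different question of excluding trapped surfaces at the scaling exponent. As in the conjecture, no energy condition is imposed in this paper, and none is claimed for the examples.

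The method of \cite{AM,E1,E2} is to force a blow-up of Jang's equation and to extract a stability inequality from it. This uses bounds for the curvature of $g$ and for $\nabla p$, which we do not have. We replace Jang's equation by an obstacle problem, solved in Section \ref{sec:hull}, whose solutions are trapped but need not be horizons. The horizon equation is obtained only at the end, in Section \ref{sec:outermost}, from maximality. In place of the stability inequality we use a sheeting theorem for boundaries that are almost stationary and almost minimizing on one side. It is proved in Appendix \ref{sec:app}, where the theory of stable minimal hypersurfaces \cite{SS,Wi} is applied only to Euclidean blow-up limits. Theorem \ref{thm:C21} is proved in Section \ref{sec:C21}, and the second half of the Main Theorem in Section \ref{sec:examples}.

Several ideas are borrowed. Minimizing area outside the union of two domains is the approach of \cite{HI,La} for $p\equiv0$. The passage to an increasing union goes back to \cite{KH}, and the use of monotonicity to keep two sheets apart is from \cite{AM,E2}. Our use of one-sided minimization follows the work of B. White on mean convex mean curvature flow \cite{Wh}.

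We write $x=(x',x_n)$, and $B'_\rho$ for balls in $\R^d$. From now on \emph{trapped} means $\mc\le F(x,\nu)$, where
\[
F=|\tr p-p(\nu,\nu)|,\ \ \Lambda=0\qquad\text{or}\qquad F=p(\nu,\nu)-\tr p,\ \ \Lambda=n|p|.
\]
The first choice belongs to Theorem \ref{thm:outermost} and the second to Theorem \ref{thm:MOTS}. In both cases $-n|p|\le-\Lambda\le F\le n|p|$.

\section{Mean curvature in rough initial data sets}

\begin{lemma}\label{lem:trace}
Let $f\in T^m$, and let $\|f\|$ be its norm on a closed ball $\bar B_\rho(x)$.
\begin{enumerate}
\item[(i)] If $\mu(B_\sigma(y))\le C_0\sigma^d$ for all balls, then $\int_{B_\rho(x)}|f|\,d\mu\le C_0\|f\|\rho^{d-1+\alpha}$. Also, $\int_{B_\rho(x)}|f|\,dx\le C\|f\|\rho^{d+\alpha}$.
\item[(ii)] $\|\rho f(x+\rho\,\cdot)\|_{T(\bar B_1)}=\rho^\alpha\|f\|$.
\item[(iii)] The mollifications of $f$ converge to $f$ locally in norm. If $u_j\to u$ uniformly, with bounded Lipschitz constants, then $f(\cdot,u_j)\to f(\cdot,u)$ in $L^m$ on compact sets.
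\item[(iv)] If $s>s_0$, then $H^{s-1,r}_{loc}$ embeds continuously in $T^m$ for some $m>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality, applied to $\mu$ and to $\rho^{-1}dx$ on $B_\rho(x)$. Part (ii) is a change of variables. Both claims in (iii) hold for continuous $f$, and the operators involved are uniformly bounded. For (iv) choose $\sigma\le s-1$ with $s_0-1<\sigma<n/r$, and let $m=d/(n/r-\sigma)$. Then $m>\max\{d,r\}$. Adams' trace inequality \cite[Theorem 7.2.2]{AH} says that, for $1<r<m$, the Riesz potential of order $\sigma$ is bounded from $L^r(\R^n)$ to $L^m(\mu)$, uniformly over all $\mu$ with $\mu(B_\rho(x))\le\rho^{m(n/r-\sigma)}$. Hence $\|f\|_{T(K)}\le C\|f\|_{H^{\sigma,r}}$, and smooth functions are dense in $H^{\sigma,r}$.
\end{proof}

By (i) and Morrey's lemma, $g\in\C^{0,\alpha}$. We say that the data are \emph{$\kappa$-Euclidean} on a coordinate ball if $\sup|g-\delta|+\|\partial g\|_T+\|p\|_T\le\kappa$ after scaling the ball to unit size. By (ii), this holds on all sufficiently small balls about $x$ in a chart with $g(x)=\delta$.

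For a domain $\{x_n<u(x')\}$ with $u\in W^{2,m}$ we have
\begin{equation}\label{eq:graph}
\mc(u)-F(u)=-a^{ij}(x',u,Du)\,u_{ij}+b(x',u,Du).
\end{equation}
Here $a^{ij}(x,\xi)$ is positive definite, depends smoothly on $g(x)$ and $\xi$, and equals $\delta^{ij}$ when $g(x)=\delta$ and $\xi=0$. The term $b+F$ is linear in $\partial g$, with coefficients that are smooth in $g(x)$ and $\xi$. For bounded $\xi$, both $|b|$ and its Lipschitz constant in $\xi$ are at most $C(|\partial g|+|p|)$.

The area of a $\C^1$-graph is $\int\mathcal A(g(x',u),Du)\,dx'$, where $\mathcal A$ is smooth and $\mathcal A_{\xi\xi}>0$. Mollifying $g$ and using Lemma \ref{lem:trace}(iii), we see that $g(\cdot,u)\in W^{1,m}$ and that the derivative of area in the direction $\varphi$ is
\begin{equation}\label{eq:weak}
\int\mathcal A_\xi\cdot D\varphi+(\mathcal A_g\cdot\partial_ng)\,\varphi\;dx'.
\end{equation}
In the same way, on a $W^{2,m}$-hypersurface $\Sigma$ we have
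\begin{equation}\label{eq:firstvar}
\int_\Sigma\dv_\Sigma X=\int_\Sigma\mc\,g(X,\nu)\qquad\text{for }X\in\C^1_c.
\end{equation}

\begin{lemma}\label{lem:W2m}
Let $u\in\C^{1,\beta}$ with $\beta>0$, and suppose that \eqref{eq:weak} equals $\int f\varphi$ for some $f\in L^m$ and all test functions $\varphi$. Then $u\in W^{2,m}_{loc}$, with bounds in terms of $|u|_{\C^{1,\beta}}$, $\|f\|_{L^m}$, and $g$.
\end{lemma}

\begin{proof}
We have $\dv\mathcal A_\xi(g(\cdot,u),Du)\in L^m$ and $g(\cdot,u)\in W^{1,m}$. A difference quotient $w$ of $u$ therefore solves $\partial_i(c^{ij}\partial_jw)=\partial_if^i$, where the $c^{ij}$ are elliptic and H\"older continuous and the $f^i$ are bounded in $L^m$, all uniformly in the step size. The interior $W^{1,m}$-estimate for this equation gives the claim.
\end{proof}

\section{Existence and compactness of minimizing trapped domains}\label{sec:hull}

A trapped domain $U$ is \emph{minimizing} if $U=\interior\bar U$, $P(U)<\infty$, and
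\begin{equation}\label{eq:min}
P(U)\le P(U\cup G)+\int_{G\setminus U}\Lambda\qquad\text{for all }G\Subset\interior M.
\end{equation}
Outward variations of the regular part give $\mc\ge-\Lambda$, so that $|\mc|\le n|p|$. The terms \emph{tame}, \emph{flat}, and \emph{flat point} used below are defined in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:tame}
Let the data be $\kappa$-Euclidean on $B_2$, with $\kappa$ sufficiently small. Let $U\subset B_2$ be an open set of locally finite perimeter with small singular set, such that $|\mc|\le n|p|$ and \eqref{eq:min} holds for $G\Subset B_2$. Then \eqref{eq:firstvar} holds on $\partial U$ for all $X\in\C^1_c(B_2)$, and $U$ is $C\kappa$-tame in $B_1$ with exponent $\alpha$.
\end{lemma}

\begin{proof}
Taking balls for $G$ gives $P(U;B_\rho(x))\le C\rho^d$. A compact part of the singular set can be covered by finitely many balls with $\sum\rho_i^{d-1}$ as small as we like. The gradient of the associated cut-off function has integral at most $C\sum\rho_i^{d-1}$ over $\partial U$. Thus \eqref{eq:firstvar} extends across the singular set.

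Replacing $g$ by $g(x)$ on $B_\rho(x)$ changes perimeters by a factor $1+O(\kappa\rho^\alpha)$, and $\int_{B_\rho(x)}\Lambda\le C\kappa\rho^{d+\alpha}$. This gives \eqref{eq:A1}. For $X\in\C^1_c(B_\rho(x))$, formula \eqref{eq:firstvar} bounds the first variation with respect to $g(x)$ by
\[
C\int_{\partial U}\kappa\rho^\alpha|DX|+(|\partial g|+|p|)|X|.
\]
Since $|X|\le\rho\sup|DX|$, Lemma \ref{lem:trace}(i) gives \eqref{eq:A2}.
\end{proof}

\begin{proposition}\label{prop:sheets}
Let $U_j$ be minimizing trapped domains whose boundaries converge in Hausdorff distance to a compact set $\Sigma\subset\interior M$. Then all points of $\Sigma$ outside a small set are flat points. About each flat point there is a coordinate cylinder in which, along a subsequence, either
\[
U_j=\{x_n<u_j^+\}\ \text{ for all }j,\qquad\text{or}\qquad U_j=\{u_j^-<x_n<u_j^+\}\ \text{ for all }j.
\]
The functions $u_j^\pm$ are bounded in $W^{2,m}$. In the second case $u_j^-\le u_j^+$, with equality only on a small set.
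\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{lem:tame} and \ref{lem:flatpoints}. Given a flat point and $\eps>0$, choose coordinates about it in which the data are $\eps$-Euclidean on $B_8$ and $\partial U_j\cap B_4\subset\{|x_n|<\eps\}$ for large $j$. Each of the two caps $B_4\cap\{\pm x_n>\eps\}$ lies in $U_j$ or in its complement. They cannot both lie in $U_j$: otherwise \eqref{eq:A1} with $G=B_1\cap\{|x_n|<2\eps\}$ would give $P(U_j;B_1)\le C\eps$, contrary to \eqref{eq:density}. If one of them does, Lemma \ref{lem:graph} shows that $\partial U_j$ is a single graph near the origin.

If neither does, Lemma \ref{lem:separation} splits $B_1\setminus\bar U_j$ into open sets $W^\pm$. Let $U^\pm=B_1\setminus\overline{W^\pm}$. A regular point of $\partial U_j$ is adjacent to exactly one of $W^\pm$. Hence $U^\pm$ have small singular set and satisfy $|\mc|\le n|p|$, and their perimeter measures add up to that of $U_j$. Testing \eqref{eq:min} for $U_j$ with $G\cap W^\pm$ now yields \eqref{eq:min} for $U^\pm$ and $G\Subset B_1$. So $U^\pm$ are $C\eps$-tame and $C\eps$-flat in $B_{1/2}$, and Lemma \ref{lem:graph} provides the graphs $u^\pm_j$. The description of $U_j$ holds up to a null set, and then exactly because $U_j=\interior\bar U_j$. A point common to both graphs is adjacent to both $W^\pm$ and is therefore singular for $U_j$.

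In both cases the graphs are bounded in $\C^{1,\alpha/2}$ and satisfy \eqref{eq:firstvar} with $|\mc|\le n|p|$. Lemma \ref{lem:W2m} gives the $W^{2,m}$-bounds.
\end{proof}

A non-empty admissible open set $O$ is an \emph{obstacle} if there is a closed small set $Z$ with the following property. Near each point of $\partial O\setminus Z$ we can write $O=O_1\cup O_2$, where the $O_i$ are open sets without singular boundary points and $\mc_{\partial O_i}\le F$ almost everywhere on $\partial O_i\cap\partial O$. The union of two trapped domains is an obstacle.

\begin{proposition}\label{prop:hull}
Let $O$ be an obstacle. Then $J(E)=P(E)+\int_{E\setminus O}\Lambda$ attains its minimum among admissible sets $E\supset O$. Every minimizer agrees almost everywhere with a minimizing trapped domain that contains $O$.
\end{proposition}

\begin{proof}
\emph{Existence.} In case (B), a collar of $\partial M$ is foliated by the level sets of a $\C^2$-function $\tau$ that increases towards $\partial M$, and these satisfy $\mc>F\ge-\Lambda$. In case (AF) let $\tau=|x|$ on $N$. Put $M_t=M\setminus\{\tau\ge t\}$ and fix $t_0$ with $O\subset M_{t_0}$ and $M_{t_0}$ admissible. For each admissible $M_t\supset M_{t_0}$ the direct method gives a minimizer among subsets of $M_t$. In case (B), the divergence theorem for $\nabla\tau/|\nabla\tau|$ shows that $J(E\cap M_{t_0})\le J(E)$, so $t=t_0$ gives a global minimizer.

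In case (AF), let $E$ minimize in $M_R$ and let $v(t)$ be the Euclidean volume of $E\setminus M_t$. Comparison with $E\cap M_t$ and the isoperimetric inequality give $v^{d/n}\le-Cv'$ for almost every $t>t_0$. Since $J(E)\le J(M_{t_0})$, the volume $v(t_0)$ is bounded independently of $R$. So $v$ vanishes beyond a radius independent of $R$, and again there is a global minimizer.

\emph{Partial regularity.} Let $E$ be a minimizer and let $\Sigma$ be the support of its perimeter measure. Then \eqref{eq:min} holds for $E$, so $P(E;B_\rho(x))\le C\rho^d$. Near a point of $\partial O_i$ write $O_i=\{x_n<u_i\}$, and let $X_i\in\C^0\cap W^{1,1}$ be the $g$-unit normal field of the vertical translates of $\partial O_i$. Then $|\dv X_i|\le k_i:=C(|D^2u_i|(x')+|\partial g|(x))$. The divergence theorem gives $P(O_i)\le P(O_i\cap E')+\int_{O_i\setminus E'}k_i$ in this chart, whenever $O_i\setminus E'$ is compactly contained in it. By submodularity of perimeter,
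\begin{equation}\label{eq:calib}
P(E'\cup O_i)\le P(E')+\int_{O_i\setminus E'}k_i.
\end{equation}
The integrals of $k_i$ and $\Lambda$ over $B_\rho(x)$ are at most $C\rho^{d+\alpha}$. Comparing $E$ with $E'\cup O$ we find that, locally in $M\setminus Z$,
\[
P(E;B_\rho(x))\le P(E';B_\rho(x))+C\rho^{d+\alpha}\qquad\text{if }E\triangle E'\Subset B_\rho(x).
\]
The same then holds for the constant metric $g(x)$. Take $E'=(\mathrm{id}+tX)(E)$ with $\sup|DX|=1$ and $t=\pm\rho^{\alpha/2}$. Taylor expansion bounds the first variation by $C\rho^{d+\alpha/2}$. Thus both $E$ and its complement are $\kappa$-tame with exponent $\alpha/2$ in sufficiently small balls about points outside $Z$, for any given $\kappa>0$.

At a flat point of $\Sigma\setminus Z$, the two caps in the proof of Proposition \ref{prop:sheets} therefore lie neither both in $E$ nor both in its complement. By Lemmas \ref{lem:graph} and \ref{lem:flatpoints}, $E$ is locally a $\C^{1,\alpha/4}$-subgraph along $\Sigma$, away from a closed small set. We replace $E$ by the equivalent union of components of $M\setminus\Sigma$. Then $O\subset E=\interior\bar E$ and $\partial E=\Sigma$.

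\emph{Mean curvature.} We argue as for the Lewy--Stampacchia inequality. Let $E=\{x_n<u\}$ locally, with $u\in\C^{1,\alpha/4}$. Any $\partial O_i$ that touches $\Sigma$ is tangent to it, so we may write it as a graph $u_i\le u$ in the same chart. Let $\varphi\ge0$. Compare $E$ first with $\{x_n<u+t\varphi\}$, and then with $\{x_n<u-t\varphi\}\cup O$ using \eqref{eq:calib}. Divide by $t$ and let $t\searrow0$. By Lemma \ref{lem:trace}(iii), the derivative \eqref{eq:weak} lies between
\[
-C\int\Lambda(x',u)\,\varphi\,dx'\qquad\text{and}\qquad C\int(k_1+k_2)(x',u)\,\varphi\,dx'.
\]
So it is given by a function in $L^m$, and $u\in W^{2,m}_{loc}$ by Lemma \ref{lem:W2m}. Away from $\partial O$ we have $\mc=-\Lambda\le F$. Almost everywhere on $\{u=u_i\}$ the first and second derivatives of $u$ and $u_i$ agree, so $\mc\le F$ there as well.
\end{proof}

\section{The outermost generalized trapped surface}\label{sec:outermost}

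\begin{lemma}\label{lem:barrier}
Let $U$ be a minimizing trapped domain and let $x\in\partial U$. Suppose that near $x$ we have $(g,p)\in\C^1\times\C^0$, and that $U$ lies locally in a domain with $\C^2$-boundary $S\ni x$. Then $\mc_S\le F$ at $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flatpoints}, $x$ is a flat point. Apply Proposition \ref{prop:sheets} to the constant sequence. After a reflection if necessary, $S$ is a graph $v\ge u^+$ with equality at $x'$. Suppose that $\mc_S>F$ at $x$. Then \eqref{eq:graph} and continuity give $a^{ij}(\cdot,u^+,Du^+)(u^+-v)_{ij}\ge c>0$ almost everywhere near $x'$. For small $\eps>0$, the function $u^+-v-\eps|\cdot-x'|^2$ is then a subsolution with a strict interior maximum. This contradicts Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}.
\end{proof}

\begin{lemma}\label{lem:confine}
All trapped domains lie in one admissible set.
\end{lemma}

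\begin{proof}
By Proposition \ref{prop:hull} it suffices to consider minimizing ones. In case (B), Lemma \ref{lem:barrier} at a maximum point of $\tau$ shows that they do not enter the collar. In case (AF), suppose that $R_j=\sup_{U_j\cap N}|x|\to\infty$, and scale $U_j$ by $1/R_j$. By Lemma \ref{lem:tame} and \eqref{eq:density}, the boundaries subconverge in $\{1/2<|x|<2\}$ to a stationary varifold whose support lies in $\{|x|\le1\}$ and meets $\{|x|=1\}$. The tangential divergence of $(|x|-3/4)_+^2\,x$ is non-negative, and positive near the unit sphere. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:perron}
If a trapped domain $U$ contains all trapped domains, then $\mc=F$ almost everywhere on $\partial U$.
\end{lemma}

\begin{proof}
Fix a regular point. After a linear change of coordinates and scaling, $U=\{x_n<u\}$ in $B_4$, where $\|u\|_{W^{2,m}}\le\eta$ and the data are $\eta$-Euclidean. Here $\eta>0$ is at our disposal. For $v\in\C^1(\bar B'_1)$ with $|v|_{\C^1}\le\eta_0$ put $\hat v=\max\{u,v\}$, and let $w\in W^{2,m}(B_1')$ solve
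\[
a^{ij}(x',\hat v,Dv)\,w_{ij}=b(x',\hat v,Dv)\ \text{ in }B'_1,\qquad w=u\ \text{ on }\partial B'_1.
\]
If $\eta\ll\eta_0\ll1$, the operator is a small perturbation of the Laplacian. So $w$ exists, is unique, and satisfies $\|w\|_{W^{2,m}}\le C\eta$. The map $v\mapsto w$ sends $\{|v|_{\C^1}\le\eta_0\}$ into a compact subset of itself, and it is continuous by Lemma \ref{lem:trace}(iii). Let $v$ be a fixed point, given by Schauder's theorem.

On the open set $\{v<u\}$ we have $\hat v=u$. Since $\mc(u)\le F(u)$,
\[
a^{ij}(x',u,Dv)(u-v)_{ij}\ge-C\big(|D^2u|+(|\partial g|+|p|)(x',u)\big)\,|D(u-v)|
\]
there. The coefficient on the right is in $L^m\subset L^d$. By Aleksandrov's maximum principle (or Gronwall's inequality if $d=1$) the set is empty. Hence $v\ge u$ and $\mc(v)=F(v)$.

Extend $v-u$ by odd reflection in the radial variable across $\partial B'_1$. The extended $v$ is in $W^{2,m}$, and $v\le u$ outside $B_1'$. Almost everywhere on $\{v=u\}$ we have $\mc(v)-F(v)=\mc(u)-F(u)\le0$. Therefore $U\cup\{x'\in B_1',\ u\le x_n<v\}$ is an obstacle. By Proposition \ref{prop:hull} it lies in a trapped domain, and hence in $U$. So $v=u$.
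\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:outermost} and \ref{thm:MOTS}]
The union $U$ of all trapped domains is admissible by Lemma \ref{lem:confine}, and it is the union of countably many trapped domains $T_j$. Let $U_0=\emptyset$, and let $U_j$ be a minimizing trapped domain containing the obstacle $U_{j-1}\cup T_j$. Then $U_j$ increases to $U$. A subsequence of the boundaries converges to a compact set $\Sigma\supset\partial U$.

Apply Proposition \ref{prop:sheets} at a flat point of $\Sigma$. The functions $u_j^+$ increase and the functions $u_j^-$ decrease. They converge in $\C^1$ and weakly in $W^{2,m}$ to limits $u^\pm$, and locally $U=\{x_n<u^+\}$ or $U=\{u^-<x_n<u^+\}$. The inequality $\mc\le F$ passes to the limit by \eqref{eq:graph} and Lemma \ref{lem:trace}(iii). The set $\{u^-=u^+\}$ is contained in $\{u_j^-=u_j^+\}$, so it is small. Countably many such cylinders cover the flat points. Hence the singular set of $\partial U$ is small, and $U$ is a trapped domain. By Lemma \ref{lem:perron}, $\mc=F$ on $\partial U$.

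Finally, apply Proposition \ref{prop:hull} with $O=U$. Every minimizer is equivalent to a trapped domain containing $U$, so $U$ is the only minimizer. When $\Lambda=0$ this is the strict outer minimizing property.
\end{proof}

\section{$\C^{2,1}$-regularity of generalized apparent horizons}\label{sec:C21}

The horizon equation has the form of a Bellman equation with two operators. For linear operators, $\C^{2,\alpha}$-estimates for such equations go back to \cite{BE}, and $\C^{2,1}$-estimates in two variables to \cite{CDS}. Our two operators have the same principal part, which allows us to subtract the singularity explicitly.

\begin{proof}[Proof of Theorem \ref{thm:C21}]
Locally the equation reads $a^{ij}u_{ij}=c-|w|$, where $a^{ij},c,w$ are $\C^{1,\gamma}$-functions of $(x',u,Du)$. Linear theory \cite[Theorem 9.19]{GT} gives first $u\in\C^2$ and then $u\in W^{3,q}_{loc}$ for all $q<\infty$. So $a^{ij},c,w$ are $\C^{1,\gamma}$ as functions of $x'$, and $v=\partial_ku$ satisfies
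\[
a^{ij}v_{ij}=f-\partial_k|w|\qquad\text{with }f\in\C^{0,\gamma}.
\]
Fix a point $y$. All constants below are locally uniform in $y$. Let $\ell$ be the first order Taylor polynomial of $w$ at $y$, and put
\[
z=\frac{\partial_k\ell}{2a^{ij}(y)\,\partial_i\ell\,\partial_j\ell}\;\ell\,|\ell|,
\]
with $z=0$ if $D\ell=0$. Then $a^{ij}(y)z_{ij}=\partial_k|\ell|$ and $|D^2z|\le C|D\ell|\le C$. Hence
\[
a^{ij}(y)(v+z)_{ij}=f(y)+e,
\]
where
\[
e=f-f(y)+(a^{ij}(y)-a^{ij})v_{ij}+\partial_k(|\ell|-|w|).
\]

We claim that the mean of $e^2$ over $B'_\rho(y)$ is at most $C\rho^\gamma$. For the terms other than the last this follows from H\"older's inequality with $q\ge2d/\gamma$. Outside a strip $\{|\ell|\le C\rho^{1+\gamma}\}$ the functions $w$ and $\ell$ have the same sign, so the last term is $O(\rho^\gamma)$. In the strip it is at most $2|D\ell|+C\rho^\gamma$ in absolute value. If $D\ell\neq0$, the strip occupies a fraction at most $C\rho^\gamma/|D\ell|$ of the ball. The claim follows.

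Let $\Phi(\rho)$ be the mean square oscillation of $D^2(v+z)$ on $B'_\rho(y)$. Compare $v+z$ with the solution that has right-hand side $f(y)$ and the same values on $\partial B'_\rho(y)$. This gives Campanato's inequality
\[
\Phi(\theta\rho)\le C\theta^2\Phi(\rho)+C\theta^{-d}\rho^\gamma\qquad\text{for }0<\theta<1,
\]
and so $\Phi(\rho)\le C\rho^\gamma$. Summing over dyadic radii, we see that the means of $D^2(v+z)$ over $B'_\rho(y)$ are bounded independently of $\rho$. The same holds for $D^2v$, since $D^2z$ is bounded. Thus $|D^2v|\le C$ at every Lebesgue point, and $u\in\C^{2,1}_{loc}$.

For the example, let $g$ be a smooth $O(n)$-invariant metric on $\R^n$ that is Euclidean outside a compact set and in which the unit sphere is minimal. Let $p=x_1e^{-|x|^2}g$. The domain $U$ of Theorem \ref{thm:outermost} is bounded, contains the unit ball, and is invariant under $O(1)\times O(n-1)$. Take $x\in\partial U$ with $x_1=0$. Its orbit is not small, so $x$ is regular. The outward normal at $x$ is invariant under reflection in $\{x_1=0\}$, so $e_1$ is tangent to $\partial U$. Hence $\mc=(n-1)|x_1|e^{-|x|^2}$ is not differentiable along $\partial U$ at $x$, and $\partial U$ is not $\C^3$.
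\end{proof}

\section{Non-existence at the threshold}\label{sec:examples}

We now prove part (ii) of the Main Theorem. We take $g=\delta$ and $p=\frac hd\,\delta$, so that $F=|h|$. On hypersurfaces, $h$ is evaluated through its Lebesgue values. The exponent $m>d$ in the definition of regular points is arbitrary.

In both examples below, $h$ has compact support and there is a continuous function $\tau$ with the following properties.
\begin{enumerate}
\item[(a)] $\tau=|x|$ near $0$ and near infinity, and $\tau$ increases strictly along rays.
\item[(b)] On $\{\tau\ne0,1\}$ both $\tau$ and $h$ are smooth, and $D\tau\ne0$.
\item[(c)] The mean curvature $\mc^*$ of the level sets of $\tau$ satisfies $0\le h<\mc^*$ on $\{\tau>1\}$.
\item[(d)] $\{\tau<t_k\}$ is trapped for a sequence $t_k\nearrow1$.
\end{enumerate}
These imply that the union of all trapped domains is $\{\tau<1\}$. Indeed, let $U$ be trapped and let $1<t'<t$. Choose $\tilde h\in\C_c^\infty$ with $\tilde h\ge h$ on $\{\tau\ge t'\}$, $\tilde h\ge\mc^*$ on $\{\tau=t'\}$, and $\tilde h=h$ on $\{\tau\ge t\}$. For the smooth data defined by $\tilde h$, the set $U\cup\{\tau<t'\}$ is an obstacle. By Proposition \ref{prop:hull}, Lemma \ref{lem:barrier}, and (c), it lies in $\{\tau\le t\}$. Letting $t\searrow1$ and using that $U$ is open, we get $U\subset\{\tau<1\}$.

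So it suffices to arrange that $\{\tau<1\}$ is not a trapped domain.

\subsection*{The case $s_0=1+1/r$}
Let $\tau=|x|$ and $t_k=1-2^{-k}$, $k\ge1$. A sphere has finite $\Hd^{n-1}$-measure and hence zero capacity with respect to $H^{1/r,r}$, see \cite[Theorem 5.1.9]{AH}. So there are smooth functions $h_k$, supported within distance $2^{-k-2}$ of $\{|x|=t_k\}$, with $h_k\ge2d$ on this sphere and $\|h_k\|_{H^{1/r,r}}\le2^{-k(n+1)}$. Then $h=\sum h_k\in H^{1/r,r}$, and (a)--(d) hold. For $|x|=1$ we have $\int_{B_\rho(x)}|h|\le C\rho^{n+1}$. Thus $h=0$ on the unit sphere, and the unit ball is not trapped.

\subsection*{The case $s_0=n/r>1+1/r$}
Here $n\ge3$. For $y\in\R^n$ near $0$ let $L=\log(1/|y|)$ and
\[
v(y)=\frac{|y|}{L}+y_1\sin\log\log L,\qquad v(0)=0.
\]
Then $Dv$ is bounded, $|D^jv|\le C_j|y|^{1-j}/L$ for $j\ge2$, and
\[
D^2v=\frac1{|y|L}\Big(I-\frac{y\otimes y}{|y|^2}+o(1)\Big)\qquad\text{as }y\to0.
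\]
Since $n\ge3$, the trace of $D^2v$ over every hyperplane is positive near $0$.

Choose points $o_i$ on the unit sphere and off its equator, whose set of accumulation points is the equator. Choose disjoint closed balls $B_i$ about them that miss the equator and have small radii tending to zero. Let $v_i$ be the function $v$, written in orthonormal coordinates $y$ centered at $o_i$ with $y_n$ pointing radially outwards, and multiplied by a cut-off function supported in $B_i$ that equals $1$ near $o_i$. Put
\[
\tau=|x|+\sum_i\eps_iv_i.
\]
The traces of $D^2v_i$ over hyperplanes are bounded below, and those of $D^2|x|$ are at least $(n-2)/|x|$. So if the $\eps_i>0$ are small enough, then $|D\tau-x/|x||\le1/2$ and $\mc^*>0$. Let $\chi\in\C_c^\infty(0,\infty)$ satisfy $\chi=1$ on $[1/2,1]$ and $0\le\chi<1$ on $(1,\infty)$. Then (a)--(d) hold for $h=\chi(\tau)\mc^*$.

We check that $h\in H^{\sigma,r}$, where $\sigma=n/r-1$. The function $h$ is the sum of the smooth function $(n-1)\chi(|x|)/|x|$ and of functions $h_i$ supported in $B_i$ with $|D^jh_i|\le C_{i,j}\,\eps_i|y|^{-1-j}/L$. Split $h_i$ smoothly into pieces $f_k$ supported where $|y|\approx2^{-k}$. Then
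\[
\|f_k\|_{L^r}\le C_i\eps_i\,k^{-1}2^{-k\sigma},\qquad\|f_k\|_{W^{n,r}}\le C_i\eps_i\,k^{-1}2^{k(n-\sigma)}.
\]
Let $q=\min\{r,2\}>1$. Since $\sum k^{-q}<\infty$, the norm of $h_i$ in the real interpolation space $(L^r,W^{n,r})_{\sigma/n,q}=B^\sigma_{r,q}\subset H^{\sigma,r}$ is at most $C_i\eps_i$, see \cite[Chapters 3 and 6]{BL}. We choose the $\eps_i$ so that these bounds are summable.

Near $o_i$ we have $\tau-1=y_n+\eps_iy_1\sin\log\log L+o(|y|)$, so $\{\tau=1\}$ has no tangent plane at $o_i$. The singular set of $\{\tau<1\}$ is closed, so it contains the equator and is not small. This completes the proof of the Main Theorem.

\appendix

\section{A sheeting theorem for one-sided almost minimizers}\label{sec:app}

Fix an exponent $\beta\in(0,1)$. In this appendix constants depend only on $n$ and $\beta$, and $\kappa$ is always sufficiently small. Given a metric $g$, let $P_x$ be the perimeter with respect to the constant metric $g(x)$, and let $P'_x(E;X)$ be its first variation along $X$.

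\begin{definition}
A set $E$ of locally finite perimeter is $\kappa$-tame in a ball $B\subset\R^n$ of radius $R$ if there is a metric $g$ on $B$, with $|g-\delta|\le\kappa$ and $|g(x)-g(y)|\le\kappa(|x-y|/R)^\beta$, such that
\begin{align}
P_x(E;B_\rho(x))&\le P_x(E\cup G;B_\rho(x))+\kappa(\rho/R)^\beta\rho^d,\label{eq:A1}\\
|P_x'(E;X)|&\le\kappa(\rho/R)^\beta\rho^d\sup|DX|\label{eq:A2}
\end{align}
for all $B_\rho(x)\Subset B$, all $G\Subset B_\rho(x)$, and all $X\in\C^1_c(B_\rho(x))$.
\end{definition}

This property is scale invariant and passes to smaller balls. To \emph{normalize at $x$} is to make the affine change of coordinates given by $g(x)^{1/2}$ that fixes $x$. If $B_{2\rho}(x)\subset B$, then afterwards $g(x)=\delta$ and $E$ is $C\kappa(\rho/R)^\beta$-tame in $B_\rho(x)$.

Let $\mu$ be the Euclidean perimeter measure of $E$, let $\nu$ be the Euclidean outward normal, and let $\Sigma=\spt\mu$. Taking balls for $G$ gives $\mu(B_\rho(x))\le C\rho^d$. Put $\phi_\rho(y)=c(1-|y|^2/\rho^2)_+^3$ and
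\[
\Theta(x,\rho)=\rho^{-d}\int\phi_\rho(y-x)\,d\mu(y),
\]
where $c$ is chosen so that $\Theta=1$ for a hyperplane through $x$.

\begin{lemma}
Let $E$ be $\kappa$-tame in $B_{2\rho}(x)$, let $x\in\Sigma$, and let $0<\sigma\le\rho$. Then
\begin{equation}\label{eq:density}
C^{-1}\rho^d\le\mu(B_\rho(x))\le C\rho^d,\qquad1-C\kappa\le\Theta(x,\sigma)\le\Theta(x,\rho)+C\kappa.
\end{equation}
If $\ell$ is affine with $|D\ell|\le2$ and $|\ell(x)|\le\rho$, then
\begin{equation}\label{eq:mean}
\ell(x)^2\le C\rho^{-d}\int_{B_\rho(x)}\ell^2\,d\mu+C\kappa\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=0$ and $\rho=1$, and normalize at $0$. This changes $\Theta$ by at most $C\kappa$. Let $f\ge0$ be convex with $|f|_{\C^2(B_1)}\le C$. Write $\phi_t(y)y=-D\Gamma_t$ with $\Gamma_t=\frac{ct^2}8(1-|y|^2/t^2)_+^4$, and let $X=f\phi_t\,y+\Gamma_tDf$. Then
\[
t^{d+1}\frac{\partial}{\partial t}\Big(t^{-d}\int f\phi_t\,d\mu\Big)=\int\big(-\dv_\Sigma X-f\,y^\perp\cdot D\phi_t+\Gamma_t\tr_\Sigma D^2f\big)\,d\mu.
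\]
The last two terms are non-negative, so by \eqref{eq:A2} the right-hand side is at least $-C\kappa t^{d+\beta}$. Take $f=1$ and $f=\ell^2$, and integrate in $t$. Since the density is $1$ on the reduced boundary, the claims hold there. They extend to its closure $\Sigma$ by approximation.
\end{proof}

In particular $\Sigma$ has measure zero, and we identify $E$ with a union of components of $B\setminus\Sigma$. We say that $E$ is \emph{$h$-flat} in $B_\rho(x)$ in the direction $e$ if, within this ball,
\[
\{(y-x)\cdot e<-h\rho\}\subset E\subset\{(y-x)\cdot e<h\rho\}.
\]
The next lemma is a variant of the theorems of De Giorgi and Allard \cite{Al}; see \cite{BV,Sm} for related versions with H\"older continuous coefficients.

\begin{lemma}\label{lem:graph}
For every $\eta>0$ there is $\eps>0$ with the following property. If $E$ is $\eps$-tame in $B_1$ and $\eps$-flat there in the direction $e_n$, then $E=\{x_n<u(x')\}$ in $B_{1/2}$, where $|u|_{\C^{1,\beta/2}}\le\eta$.
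\end{lemma}

\begin{proof}
We claim that there are $\theta,h_0\in(0,1/8)$ such that the following holds for $h\le h_0$. If $0\in\Sigma$, $g(0)=\delta$, and $E$ is $h_0h^2$-tame and $h$-flat in $B_1$, then $E$ is $\theta^{\beta/2}h$-flat in $B_\theta$, in a direction that has moved by at most $Ch$. Since $E$ is $h_0h^2\theta^\beta$-tame in $B_\theta$, the claim can be iterated. After normalizing at each $x\in\Sigma\cap B_{3/4}$, we obtain a direction close to $e_n$ in which $E$ is $Ch\rho^{\beta/2}$-flat in $B_\rho(x)$ for all $\rho\le1/16$. Here $h\to0$ as $\eps\to0$. This implies the lemma.

To prove the claim it suffices to consider a sequence of sets that are $\kappa$-tame and $h$-flat in the direction $e_n$, with $h\to0$ and $\kappa=o(h^2)$. Choose $\psi$ with $|\psi|\le2h$ and $|D\psi|\le Ch$, equal to $2h$ on $B'_{1/2}$ and to $-2h$ outside $B'_{5/8}$. Use \eqref{eq:A1} with $G=\{|x'|<3/4,\ -3h<x_n<\psi\}$. The flux of $e_n$ through the boundaries of $E$ and $E\cup G$ is the same. Therefore, with $\Sigma'=\Sigma\cap\{|x'|<1/2\}$,
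\begin{equation}\label{eq:excess}
\int_{\Sigma'}(1-\nu_n)\,d\mu\le\int\big(\sqrt{1+|D\psi|^2}-1\big)\,dx'+C\kappa\le Ch^2.
\end{equation}

Define $w:B'_{1/2}\to[-1,1]$ by letting $h(w(x')+1)$ be the length of the part of $\{x'\}\times(-h,h)$ in $E$. Then $-hDw$ is the projection of the measure $\nu'\mu$. By \eqref{eq:excess}, $w$ is bounded in $BV$, so a subsequence converges in $L^2$ to some $w_\infty$. Testing \eqref{eq:A2} with a field that equals $\varphi(x')e_n$ near $\Sigma$ gives $\int\nu_n\,\nu'\cdot D\varphi\,d\mu=O(\kappa)$. Hence
\[
h\int w\,\Delta\varphi\,dx'=\int\nu'\cdot D\varphi\,d\mu=O(h^2),
\]
and $w_\infty$ is harmonic.

Let $k(x')$ be the number of points of the reduced boundary over $x'$. By slicing, for almost every $x'$ we have $k\ge1$, and if $k=1$ the point has height $hw(x')$. The area formula gives $\int(k-1)\,dx'=\int_{\Sigma'}(|\nu_n|-\nu_n)\,d\mu\le Ch^2$. Together with \eqref{eq:excess} this shows that
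\[
\int_{\Sigma'}|x_n/h-w_\infty(x')|^2\,d\mu\to0.
\]
Now apply \eqref{eq:mean} with $\rho=\theta$ to $\ell=x_n-h(w_\infty(0)+Dw_\infty(0)\cdot x')$. We get $|\ell|\le C\theta^2h+o(h)$ on $\Sigma\cap B_\theta$, and in particular at $0$. The claim follows if $\theta$ is fixed so that $4C\theta^2\le\theta^{1+\beta/2}$.
\end{proof}

Let $E_j$ be $\kappa_j$-tame in $B_{R_j}$, where $\kappa_j\to0$ and $R_j\to\infty$. Along a subsequence, $E_j\to E$ in $L^1_{loc}$ and the boundaries converge as varifolds to some $V$. Let $\mathcal L$ be the class of all such pairs $(V,E)$. It is closed under similarities and under limits, so it contains the tangent cones of its members.

By \eqref{eq:A2}, $V$ is stationary. By \eqref{eq:density}, $\Sigma_j\to\spt V$ locally in Hausdorff distance, $\|V\|(B_\rho(x))\le C\rho^d$, and the density of $V$ is at least $1$ on its support. So $V$ is rectifiable \cite{Al}. We regard $E$ as a union of components of $\R^n\setminus\spt V$. Each compact subset of $E$ lies in $E_j$ for large $j$. Hence \eqref{eq:A1} gives
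\begin{equation}\label{eq:onesided}
\|V\|(G)\le\Hd^d(\partial G\setminus E)
\end{equation}
for every bounded open set $G$ with $\Hd^d(\partial G)<\infty$.

We use the following form of the regularity and sheeting theorems of N. Wickramasekera, which extend those of R. Schoen and L. Simon. The case $n=2$ follows by taking the product with a line.

\begin{theorem}[\cite{SS,Wi}]\label{thm:W}
Let $V$ be a stationary integral $d$-varifold in $\R^n$ with stable regular part. Suppose that no tangent cone of $V$ is supported on three or more half-hyperplanes with a common boundary. Then the singular set of $V$ is small. Moreover, given $C_0$ there is $\eta_1=\eta_1(n,C_0)>0$ such that, if $\|V\|(B_1)\le C_0$ and $\spt V\cap B_1$ lies within distance $\eta_1$ of a hyperplane through $0$, then $\spt V\cap B_{1/4}$ is smooth with curvature at most $C(n,C_0)$.
\end{theorem}

\begin{lemma}\label{lem:limits}
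Let $(V,E)\in\mathcal L$ with $V\ne0$.
\begin{enumerate}
\item[(i)] If $\spt V$ is a hyperplane, then its multiplicity is the number of its sides that are not in $E$.
\item[(ii)] $\spt V$ is a smooth hypersurface outside a closed small set.
\item[(iii)] Suppose that for every $R>1$ the set $\spt V\cap B_R$ lies within distance $\eta_1R$ of a hyperplane through $0$. Then either $\spt V$ is a hyperplane, or it consists of two parallel hyperplanes and $E$ is the slab between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\spt V=\{x_n=0\}$. The multiplicity $\vartheta$ is constant and at least $1$. By \eqref{eq:onesided} for thin boxes, it is at most the number of sides not in $E$. It remains to show that $\vartheta\ge2$ if $E=\emptyset$.

We have $\int_{B_2}(1-\nu_n^2)\,d\mu_j\to0$. By the maximal inequality for Radon measures, there are points $x_j\in B_1$ of the reduced boundary of $E_j$ such that the $\mu_j$-mean of $1-\nu_n^2$ over $B_\rho(x_j)$ tends to zero uniformly in $\rho\le1$. The volume fraction of $E_j$ in $B_\rho(x_j)$ tends to $1/2$ as $\rho\to0$, and it tends to $0$ as $j\to\infty$ for fixed $\rho$. So it equals $1/4$ at some radii $\rho_j\to0$.

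Let $(V',E')\in\mathcal L$ be a limit of the sets $(E_j-x_j)/\rho_j$. Then $V'$ is stationary with horizontal tangent planes, so it is invariant under horizontal translations. Its support contains $\{x_n=0\}$. Because the volume fraction of $E'$ in $B_1$ is $1/4$, the support contains a second hyperplane. Thus $V'$ has density at least $2$ at infinity. By \eqref{eq:density}, this density is at most $\lim\Theta_j(x_j,1)=\vartheta$.

(ii) Applying (i) to tangent planes shows that $V$ is integral. It also shows that on the regular part the multiplicity is the number of sides not in $E$. Let $\zeta_0$ be a test function on the regular part, and let $\zeta=(|\zeta_0|-c)_+$ for a regular value $c>0$ of $|\zeta_0|$. Use \eqref{eq:onesided} with $G=\{x+\sigma\nu(x):|\sigma|<t\zeta(x)\}$. Expanding to second order in $t$ gives the stability inequality for $\zeta$, and $c\searrow0$ gives it for $\zeta_0$.

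Suppose that a member of $\mathcal L$ is supported on three or more half-hyperplanes with a common boundary. Its cross-section consists of rays in $\R^2$, and by stationarity all sectors between them have angle less than $\pi$. Let $\omega_1,\dots,\omega_k$ be the angles of the sectors not in $E$. The multiplicities of the rays add up to $2k$. Let $G$ be the product of a large cube and the open polygon whose vertices are the unit points of the rays. Then \eqref{eq:onesided} gives $2k\le\sum2\sin(\omega_i/2)$, which is false. So Theorem \ref{thm:W} applies.

(iii) By Theorem \ref{thm:W}, $\spt V$ is smooth with curvature at most $C/R$ in $B_{R/4}$, for every $R>1$. So it is a union of parallel hyperplanes. The slab between two consecutive ones lies in $E$. Otherwise, for a wide box that just contains both, the left-hand side of \eqref{eq:onesided} would exceed the right-hand side by almost $2$ per unit area. Since no hyperplane has $E$ on both sides, the claim follows.
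\end{proof}

The next lemma shows that a thin tame set has no holes. Together with Lemma \ref{lem:graph} it yields the two sheets in Proposition \ref{prop:sheets}.

\begin{lemma}\label{lem:separation}
The following holds for all sufficiently small $\eps>0$. Let $E\subset\{|x_n|<\eps\}$ be $\eps$-tame in $B_4$, and suppose that $\Sigma$ meets $B_1$. Then $B_1\setminus\bar E$ is the disjoint union of two open sets $W^\pm\supset B_1\cap\{\pm x_n>\eps\}$.
\end{lemma}

\begin{proof}
It suffices to treat the late terms of a sequence $E_j$ with $\eps_j\to0$. By the constancy theorem, $\Sigma_j\to\{x_n=0\}$ locally in $B_4$.

We claim that for all $x_j\in\Sigma_j\cap B_3$ and $\rho_j\to0$, every limit of $(E_j-x_j)/\rho_j$ has one of the two forms in Lemma \ref{lem:limits}(iii). Let $\sigma_j$ be the least $\sigma\ge\rho_j$ such that, for every $t\in(\sigma,1/2]$, the set $\Sigma_j\cap B_t(x_j)$ lies within distance $\eta_1t$ of a hyperplane through $x_j$. Then $\sigma_j\to0$, and Lemma \ref{lem:limits}(iii) applies to the limits at the scale $\sigma_j$. This proves the claim if $\sigma_j/\rho_j$ is bounded. If $\sigma_j/\rho_j\to\infty$, then by minimality of $\sigma_j$ the limit at the scale $\sigma_j$ is not supported on a single hyperplane. So it is a slab, and Lemma \ref{lem:graph} applies in $B_{c\sigma_j}(x_j)$ for some $c>0$. The limit at the scale $\rho_j$ is then a half-space with its boundary, and the claim follows.

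Now let $y_j\in B_2\setminus\bar E_j$, and consider the unit vectors $(y_j-z)/|y_j-z|$, where $z$ is a nearest point to $y_j$ in $\Sigma_j$. The diameter of this set of vectors tends to zero. If $\rho_j=\dist(y_j,\Sigma_j)$ stays away from zero, this follows from $\Sigma_j\to\{x_n=0\}$. If $\rho_j\to0$ it follows from the claim, because in both forms a point outside $E\cup\spt V$ has a unique nearest point in $\spt V$.

Fix a large $j$. By a partition of unity there is a smooth vector field $Y$ on $B_2\setminus\bar E_j$ with $|Y|\le1$ and $Y(y)\cdot(y-z)>|y-z|/2$ for all nearest points $z$. Along its flow the distance to $\Sigma_j$ increases at a rate of at least $1/2$. The flow for time $1/2$ therefore maps $B_1\setminus\bar E_j$ continuously into $B_{3/2}\cap\{\dist(\cdot,\Sigma_j)\ge1/4\}$, where $x_n\ne0$. Define $W^\pm$ by the sign of $x_n$ at the end point. The caps $B_1\cap\{\pm x_n>\eps_j\}$ are connected and contain the points $\pm\frac34e_n\in W^\pm$, so they lie in $W^\pm$.
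\end{proof}

We call $x$ a \emph{flat point} of a closed set $\Sigma$ if $(\Sigma-x)/\rho_i$ converges to a hyperplane through $0$ for some sequence $\rho_i\to0$.

\begin{lemma}\label{lem:flatpoints}
Let $E_j$ be $\kappa$-tame in $B$ with respect to a fixed metric, and let $\Sigma_j\to\Sigma$ locally in Hausdorff distance. Then the points of $\Sigma$ that are not flat form a small set. If $\Sigma$ lies locally on one side of a $\C^1$-hypersurface through $x\in\Sigma$, then $x$ is a flat point.
\end{lemma}

\begin{proof}
By a diagonal argument, every blow-up of $\Sigma$ at $x$ is, after normalizing at $x$, the support of a member of $\mathcal L$. If such a blow-up lies in a hyperplane, then it equals that hyperplane by the constancy theorem. So the set of points that are not flat is $\bigcup_kS_k$, where $S_k$ consists of those $x\in\Sigma$ for which no set $\Sigma\cap B_\rho(x)$ with $\rho<1/k$ and $B_\rho(x)\subset B$ lies within distance $\rho/k$ of a hyperplane through $x$.

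We use Federer's argument, cf.\ \cite[Appendix A]{Si}. Suppose that $\Hd^t(S_k)>0$ for some $t\ge0$ with $t>n-8$. Then there are $x\in S_k$ and $\rho_i\to0$ with $\Hd^t_\infty(S_k\cap B_{\rho_i}(x))\ge c\rho_i^t$. By the definition of $S_k$, the sets $(S_k-x)/\rho_i$ do not accumulate at smooth points of the corresponding blow-up. So the singular set of the blow-up has positive $\Hd^t_\infty$-measure, contrary to Lemma \ref{lem:limits}(ii).

In the situation of the last claim, every blow-up at $x$ lies in a half-space with $0$ on its boundary. Its tangent cones at $0$ are stationary cones in this half-space, so they are supported on a hyperplane \cite[\S36]{Si}. They are again blow-ups of $\Sigma$ at $x$.
\end{proof}

\end{document}
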